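\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}

\def\PG{\mathrm{PG}}
\def\PGL{\mathrm{PGL}}
\def\A{\mathcal{A}}
\def\T{\mathrm{Tr}}
\def\F{\mathbb{F}}
\def\e{\varepsilon}

\title{A determinantal view on KM-arcs of type $q/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of De Boeck and Van de Voorde which provides a family of KM-arcs of type $q/4$ in $\PG(2,q)$, determines its translation members, and shows that every translation KM-arc of this type belongs to it. The construction and the characterisation both follow from one trace condition on the determinant of three points of the arc.

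Finally, by a separate argument, we show that the family contains all KM-arcs of type $q/4$, up to projective equivalence.
\end{abstract}

\section{Introduction}

\subsection{KM-arcs}

A hyperoval of the Desarguesian plane $\PG(2,q)$ meets every line in $0$ or $2$ points. Korchm\'aros and Mazzocca \cite{km} studied the following sets, for which one more intersection size is allowed.

\begin{definition}
A set $\A$ of $q+t$ points of $\PG(2,q)$ meeting every line in $0$, $2$ or $t$ points is a \emph{KM-arc of type $t$}. It is a \emph{translation KM-arc}, with \emph{translation line} $\ell$, if $\A\setminus\ell$ is an orbit of a group of elations with axis $\ell$.
\end{definition}

\begin{theorem}[{\cite[Propositions 2.1 and 6.2]{km}, \cite[Theorem 2.5]{gw}}]\label{basic}
Let $\A$ be a KM-arc of type $t$ in $\PG(2,q)$, $2<t<q$. Then $q$ is even, and the $t$-secants of $\A$ are $q/t+1$ lines through one point $N\notin\A$, the \emph{nucleus}. Every translation line of $\A$ is a $t$-secant.
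\end{theorem}

We consider the case $t=q/4$, with $q=2^h\geq8$, so that $\A$ lies on five lines through $N$. For $q=8$ the arc is a hyperoval, and any point outside it can serve as $N$; if a particular secant is under discussion, we take $N$ on it. A translation line is a secant in this case too, since an orbit of a $2$-group cannot have $10$ points.

The main result on these arcs is due to De Boeck and Van de Voorde \cite{dv} and is stated below as Theorem \ref{main}. Table \ref{overview} lists the related work.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
KM-arcs of type $q/4$ & Result & Reference\\\hline\hline
translation & an infinite family & \cite{vdd}\\\hline
property (I) or (II) & construction, classification & \cite[Section 4]{dv}\\\hline
translation & classification & \cite[Corollary 4.14]{dv}, \cite[Theorem 6.9]{npsz}\\\hline
elation & all are translation arcs & \cite[Section 3]{elation}\\\hline
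$q\leq32$ & classification & \cite{vdd2}\\\hline
all & classification & Section \ref{all}\\\hline
\end{tabular}
\caption{Results on KM-arcs of type $q/4$}
\label{overview}
\end{table}

In \cite{dv}, collinear triples are excluded by a different trace computation for each of the ten triples of $q/4$-secants, and the characterisation consists of two long arguments using field reduction. The later proof in \cite{npsz} concerns translation arcs only and passes through a classification of clubs. We keep two ideas from \cite{dv}: the use of the trace to exclude collinearity, and the sets $D_{jk}$ defined below. The simplification comes from treating the five secants symmetrically. The ten computations then become one identity, and the converse follows because the determinants of triples of points of $\A$, suitably scaled, take the same set of values for all ten triples of secants.

These arguments are given in Section \ref{five}. In Section \ref{revisited} we pass to the coordinates of \cite{dv}, which completes the proof of Theorem \ref{main}. Section \ref{all} is not needed for that proof. There we show that the linearity hypothesis in the characterisation always holds.

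\subsection{Flats and the family of De Boeck and Van de Voorde}

Let $\T:\F_q\to\F_2$ be the absolute trace; the $\F_2$-linear forms on $\F_q$ are the maps $x\mapsto\T(ux)$, $u\in\F_q$. A \emph{flat} is a coset of an additive subgroup. If $\ell$ is a line through $N$, we can speak of flats in the affine line $\ell\setminus\{N\}\cong\F_q$, and this does not depend on the coordinates. In the terminology of \cite{dv}, a set $S\subseteq\ell\setminus\{N\}$ is a flat of size $2^k$ precisely when $S\cup\{N\}$ is an $\F_2$-linear $k$-club of rank $k+1$ with head $N$. So \cite[Definition 4.1]{dv} takes the following form.

\begin{definition}\label{properties}
Let $\A$ be a KM-arc of type $q/4$ with $q/4$-secants $\ell_0,\dots,\ell_4$ through $N$. For $1\leq j<k\leq4$, let $D_{jk}$ be the set of points of $\ell_0$ on the lines joining a point of $\A\cap\ell_j$ to a point of $\A\cap\ell_k$. Suppose that $\A\cap\ell_1,\dots,\A\cap\ell_4$ are flats and that $D_{12}=D_{34}$, $D_{13}=D_{24}$ and $D_{14}=D_{23}$. Then, with respect to $\ell_0$, the arc has
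\begin{itemize}
\item \emph{property (I)} if $D_{12},D_{13},D_{14}$ are pairwise disjoint flats of size $q/4$;
\item \emph{property (II)} if $D_{12},D_{13},D_{14}$ are flats of size $q/2$, any two of them share $q/4$ points, and no point lies in all three.
\end{itemize}
\end{definition}

\begin{construction}[{\cite[Theorem 4.6]{dv}}]\label{family}
Let $a,b\in\F_2$ and $\alpha,\beta\in\F_q\setminus\{0,1\}$ with $\alpha\beta\neq1$. Put $\gamma=\frac{\beta+1}{\alpha\beta+1}$ and $\xi=\alpha\beta\gamma=\beta+\gamma+1$. The set $\A_{\alpha,\beta,a,b}$ consists of the points
\[
\begin{array}{llll}
(x,1,0)&\text{with}&\T(x)=0,&\T(x/\alpha)=a,\\
(x,0,1)&\text{with}&\T(x)=0,&\T(x/(\alpha\gamma))=0,\\
(x,1,1)&\text{with}&\T(x)=1,&\T(x/(\alpha\beta))=b,\\
(x,\gamma,1)&\text{with}&\T(x/(\alpha\gamma))=a+1,&\T(x/\xi)=b+1,\\
(x,\beta+1,1)&\text{with}&\T(x/(\alpha\beta))=a+b+1,&\T(x/\xi)=b.
\end{array}
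\]
\end{construction}

\begin{theorem}[{\cite[Theorems 4.6, 4.9, 4.12, 4.13 and Corollary 4.14]{dv}}]\label{main}
Let $q=2^h\geq8$.
\begin{enumerate}
\item The set $\A_{\alpha,\beta,a,b}$ is a KM-arc of type $q/4$. With respect to $Z=0$ it has property (I) if $\alpha\beta^2=1$, and property (II) otherwise.
\item It is a translation KM-arc if and only if $\alpha\in\left\{\frac1{\beta^2},1+\frac1\beta,\beta,\frac1{\sqrt\beta},\frac1{\beta+1}\right\}$. In particular, for $q\geq16$ some of these arcs are not translation arcs.
\item A KM-arc of type $q/4$ with property (I), respectively (II), is $\PGL$-equivalent to some $\A_{\alpha,\beta,a,b}$ with $\alpha\beta^2=1$, respectively $\alpha\beta^2\neq1$.
\item A KM-arc of type $q/4$ has translation line $\ell$ if and only if it has property (I) with respect to $\ell$. Hence every translation KM-arc of type $q/4$ is $\PGL$-equivalent to some $\A_{\alpha,\beta,a,b}$.
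\end{enumerate}
\end{theorem}

\section{KM-arcs on five concurrent lines}\label{five}

Let $\ell_0,\dots,\ell_4$ be distinct lines through $N=(1,0,0)$. Choose $v_i\in\F_q^2$ such that $\ell_i\setminus\{N\}=\{(x,v_i)\mid x\in\F_q\}$, and write $[ij]=\det(v_i,v_j)$, so $[ij]=[ji]\neq0$ for $i\neq j$. When the letters $i,j,k,l,m$ occur together, they denote $0,1,2,3,4$ in an arbitrary order. We will use the Pl\"ucker relation
\begin{equation}\label{plucker}
[jk][lm]+[jl][km]+[jm][kl]=0,
\end{equation}
and the fact that $(x_i,v_i)$, $(x_j,v_j)$, $(x_k,v_k)$ are collinear if and only if their determinant $[jk]x_i+[ik]x_j+[ij]x_k$ is zero.

\subsection{A symmetric construction}

The symbol $jk|lm$ denotes the unordered pair of the disjoint sets $\{j,k\}$ and $\{l,m\}$.

\begin{definition}
A \emph{labelling} is a map $\e$ from the fifteen symbols $jk|lm$ to $\F_2$ such that, for all $i,j,k,l,m$,
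\begin{align}
\e(jk|lm)+\e(jl|km)+\e(jm|kl)&=0,\label{L1}\\
\e(jk|lm)+\e(ik|lm)+\e(ij|lm)&=1.\label{L2}
\end{align}
For a labelling $\e$ and $u\in\F_q^*$, let $\A(u,\e)$ be the set of all points $(x,v_i)$, $i=0,\dots,4$, such that
\[
\T(u[jk][lm]x)=\e(jk|lm)\quad\text{for the three symbols $jk|lm$ not involving $i$.}
\]
\end{definition}

For an example, place $0,\dots,4$ at the vertices of a convex pentagon, and put $\e(jk|lm)=0$ if the chords $jk$ and $lm$ cross and $\e(jk|lm)=1$ if they do not. Four vertices give exactly one crossing, and the chord $lm$ crosses an even number of sides of the triangle $ijk$.

\begin{theorem}\label{construction}
The set $\A(u,\e)$ is a KM-arc of type $q/4$, meeting each $\ell_i$ in a flat of size $q/4$.
\end{theorem}
\begin{proof}
By \eqref{plucker}, the three non-zero coefficients $u[jk][lm]$ belonging to $\ell_i$ have sum zero. So two of the conditions on $x$ are independent, and by \eqref{L1} they imply the third. Thus they define a flat of size $q/4$.

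By \eqref{L2}, any three points $(x_i,v_i)$, $(x_j,v_j)$, $(x_k,v_k)$ of $\A(u,\e)$ satisfy
\begin{equation}\label{key}
\T\Big(u[lm]\big([jk]x_i+[ik]x_j+[ij]x_k\big)\Big)=1,
\end{equation}
so they are not collinear. Hence a line not through $N$ contains at most two points of the set. For a point $P$ of the set, the $q$ points of the set outside $PN$ therefore lie on $q$ different lines through $P$. These are all lines through $P$ other than $PN$, so there are no tangent lines.
\end{proof}

\subsection{The converse}

Now let $\A$ be any KM-arc of type $q/4$ with $q/4$-secants $\ell_0,\dots,\ell_4$. Put
\[
S_i=\{x\in\F_q\mid(x,v_i)\in\A\},\qquad D^i_{jk}=\frac{[ik]S_j+[ij]S_k}{[jk]},
\]
where a sum of sets is the set of all sums. So $x\in D^i_{jk}$ means that $(x,v_i)$ is collinear with a point of $\A\cap\ell_j$ and a point of $\A\cap\ell_k$, and we identify $D^0_{jk}$ with $D_{jk}$. We first note that the equalities in Definition \ref{properties} always hold.

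\begin{lemma}\label{count}
We have $D^i_{jk}=D^i_{lm}$.
\end{lemma}
\begin{proof}
By symmetry it suffices to show that $D_{12}=D_{34}$. For $P\in\ell_0\setminus\{N\}$, let $n_{jk}(P)$ be the number of lines through $P$ meeting both $\A\cap\ell_j$ and $\A\cap\ell_k$. If $P\in\A$, these numbers are zero. If $P\notin\A$, each line joining $P$ to a point of $\A\cap\ell_j$ contains exactly one more point of $\A$, so
\begin{equation}\label{degree}
\sum_{k\in\{1,2,3,4\}\setminus\{j\}}n_{jk}(P)=q/4,\qquad j=1,2,3,4.
\end{equation}
Adding the equations for $j=1,2$ and subtracting those for $j=3,4$ gives $n_{12}(P)=n_{34}(P)$.
\end{proof}

\begin{theorem}\label{converse}
If three of the sets $S_i$ are flats, then $\A=\A(u,\e)$ for some $u\in\F_q^*$ and some labelling $\e$.
\end{theorem}
\begin{proof}
For every triple $\{i,j,k\}$ consider the set of scaled determinants
\[
\Delta_{ijk}=[lm]\big([jk]S_i+[ik]S_j+[ij]S_k\big)=[jk][lm]\big(S_i+D^i_{jk}\big).
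\]
By Lemma \ref{count}, $\Delta_{ijk}=\Delta_{ilm}$: triples sharing exactly one index give the same set. The triples $\{i,j,k\}$ and $\{i,j,l\}$ each share exactly one index with $\{k,l,m\}$, so all ten triples give the same set $\Delta$.

By assumption $\Delta$ is a sum of three flats, hence a flat. It does not contain $0$, as a line not through $N$ has at most two points of $\A$. So some linear form $x\mapsto\T(ux)$ equals $1$ on $\Delta$, which means that \eqref{key} holds for all triples and all $x_i\in S_i$, $x_j\in S_j$, $x_k\in S_k$. Varying $x_i$ alone, we see that $\T(u[jk][lm]x)$ has a constant value $\e(jk|lm)$ on $S_i$. Now \eqref{plucker} gives \eqref{L1}, and \eqref{key} gives \eqref{L2}. Thus $\A\subseteq\A(u,\e)$, and both sets have $5q/4$ points.
\end{proof}

\subsection{Translation lines and the properties (I) and (II)}

For the arcs of Construction \ref{family}, it was deduced from Theorem \ref{main} in \cite[Lemma 3.4]{elation} that being a translation arc is a condition on the five secants. We obtain such a condition directly.

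\begin{lemma}\label{translation}
Suppose that three of the sets $S_0,\dots,S_4$ are flats. Fix two indices $i\neq r$ and put $s=\sum_{j\neq i,r}[rj]/[ij]$. If $s=0$, then $\ell_i$ is a translation line and $\A$ has property (I) with respect to it. If $s\neq0$, then $\ell_i$ is not a translation line and $\A$ has property (II) with respect to it.
\end{lemma}
\begin{proof}
Say $i=0$. After applying $(x,v)\mapsto(x,\det(v_r,v),\det(v_0,v))$ and rescaling, we may assume that $v_0=(1,0)$ and $v_j=(y_j,1)$ for $j\geq1$, with $s=y_1+y_2+y_3+y_4$. By Theorem \ref{converse}, applied in these coordinates, $S_j$ is a coset $p_j+K_j$ of the orthogonal complement $K_j$, for the trace form, of the $2$-dimensional $\F_2$-space
\[
U_j=\big\{u(y_k+y_l)\mid k,l\in\{1,2,3,4\}\setminus\{j\}\big\}.
\]
Both $U_1$ and $U_2$ contain $u(y_3+y_4)$. They coincide if and only if $y_2+y_3=y_1+y_4$, that is, $s=0$. Hence $(|K_1+K_2|,|K_1\cap K_2|)$ equals $(q/4,q/4)$ if $s=0$, and $(q/2,q/8)$ otherwise. Moreover $D_{12}=(S_1+S_2)/(y_1+y_2)$ is a flat of size $|K_1+K_2|$, on which $n_{12}$ has the constant value $|K_1\cap K_2|$. The same holds for the other pairs.

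By \eqref{degree}, each of the $3q/4$ points of $\ell_0\setminus(\A\cup\{N\})$ therefore lies in exactly one of $D_{12},D_{13},D_{14}$ if $s=0$, and in exactly two if $s\neq0$. In the latter case any two of these sets share $3q/4-q/2=q/4$ points. Together with Lemma \ref{count}, this gives property (I) and property (II), respectively.

The elations with axis $\ell_0$ are the translations of the affine plane $\F_q^2$, so $\ell_0$ is a translation line if and only if $\A\setminus\ell_0$ is a flat of $\F_q^2$. If it is a flat, then so is its projection $\{y_1,\dots,y_4\}$, and $s=0$. Conversely, if $s=0$, then all $K_j$ equal one group $K$, and $D_{12}=D_{34}$ says that $p_1+p_2+p_3+p_4\in K$. So $\A\setminus\ell_0$ is the union of four cosets of $K\times\{0\}$ whose sum is zero in the quotient group, and hence is a flat.
\end{proof}

\section{The arcs of De Boeck and Van de Voorde revisited}\label{revisited}

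The five lines of Construction \ref{family} are given by
\begin{equation}\label{frame}
v_0=(1,0),\quad v_1=(0,1),\quad v_2=(1,1),\quad v_3=(\gamma,1),\quad v_4=(\beta+1,1).
\end{equation}
They are distinct if and only if $\beta\notin\{0,1\}$ and $\gamma\notin\{0,1,\beta+1\}$. These pairs $(\beta,\gamma)$ correspond exactly to the admissible pairs $(\alpha,\beta)$, via $\alpha=(\beta+\gamma+1)/(\beta\gamma)$. We have $[0j]=1$ for $j\geq1$, and
\[
[12]=1,\quad[13]=\gamma,\quad[14]=\beta+1,\quad[23]=\gamma+1,\quad[24]=\beta,\quad[34]=\xi.
\]

\begin{lemma}\label{dictionary}
For the vectors \eqref{frame}, the four sets $\A_{\alpha,\beta,a,b}$, $a,b\in\F_2$, are the sets $\A(1/\xi,\e)$ with $\e(12|34)=\e(02|34)=\e(03|24)=0$.
\end{lemma}
\begin{proof}
Row $i$ of the following array assigns labels to the three symbols not involving $i$. The last column lists the coefficients $[jk][lm]/\xi$ of the first two symbols.
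\[
\begin{array}{c|lll|ll}
0&12|34\mapsto0&13|24\mapsto a&14|23\mapsto a&1,&1/\alpha\\
1&02|34\mapsto0&03|24\mapsto0&04|23\mapsto0&1,&1/(\alpha\gamma)\\
2&01|34\mapsto1&04|13\mapsto b&03|14\mapsto b+1&1,&1/(\alpha\beta)\\
3&01|24\mapsto a+1&04|12\mapsto b+1&02|14\mapsto a+b&1/(\alpha\gamma),&1/\xi\\
4&02|13\mapsto a+b+1&03|12\mapsto b&01|23\mapsto a+1&1/(\alpha\beta),&1/\xi
\end{array}
\]
The labels in a row have sum $0$, and those of the three symbols containing a given pair have sum $1$. So this is a labelling $\e$, and the last column shows that $\A(1/\xi,\e)=\A_{\alpha,\beta,a,b}$. Conversely, a labelling with the three prescribed zeros is determined by $a=\e(13|24)$ and $b=\e(04|13)$: use \eqref{L2} for the pairs $34,24,04,23,03$ in turn, completing the rows by \eqref{L1}.
\end{proof}

\begin{corollary}\label{threeflats}
A KM-arc $\A$ of type $q/4$ meeting three of its $q/4$-secants $\ell_0,\dots,\ell_4$ in flats is mapped onto some $\A_{\alpha,\beta,a,b}$ by a projectivity taking $\ell_0$ to $Z=0$ and $N$ to $(1,0,0)$.
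\end{corollary}
\begin{proof}
Choose coordinates such that the secants are given by \eqref{frame} and $(0,1,0),(0,0,1)\in\A$. By Theorem \ref{converse}, $\A=\A(u,\e)$, and scaling the first coordinate makes $u=1/\xi$. As $0\in S_0$ and $0\in S_1$, the three labels in Lemma \ref{dictionary} are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dictionary} and Theorem \ref{construction}, $\A_{\alpha,\beta,a,b}$ is a KM-arc of type $q/4$. We apply Lemma \ref{translation}, with $r=1$ if $i=0$ and $r=0$ otherwise. Substituting $\gamma=\frac{\beta+1}{\alpha\beta+1}$, the condition $s=0$ becomes
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{llcl}
i=0:&1+\gamma+(\beta+1)=0&\Leftrightarrow&\alpha=1/\beta^2,\\
i=1:&1+\frac1\gamma+\frac1{\beta+1}=0&\Leftrightarrow&\alpha=1+1/\beta,\\
i=2:&1+\frac1{\gamma+1}+\frac1\beta=0&\Leftrightarrow&\alpha=\beta,\\
i=3:&\frac1\gamma+\frac1{\gamma+1}+\frac1\xi=0&\Leftrightarrow&\alpha=1/\sqrt\beta,\\
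i=4:&\frac1{\beta+1}+\frac1\beta+\frac1\xi=0&\Leftrightarrow&\alpha=1/(\beta+1).
\end{array}
\]
The first line completes part 1. If $q\geq16$, every translation line is one of the $\ell_i$, and for each $\beta$ there are $q-3>5$ admissible values of $\alpha$. If $q=8$, the five values above are $\beta,\beta^2,\dots,\beta^5$ in some order, and these are all the admissible values. This proves part 2.

Both properties require four flats, and they exclude each other, so part 3 follows from Corollary \ref{threeflats} and part 1. Finally, if $\ell$ is a translation line of a KM-arc $\A$ of type $q/4$, then $\ell$ is a $q/4$-secant and $\A\setminus\ell$ is a flat of the affine plane, so $\A$ meets the other four $q/4$-secants in flats. Thus Lemma \ref{translation} applies under either condition of part 4, and shows that they are equivalent.
\end{proof}

\section{The classification of KM-arcs of type \texorpdfstring{$q/4$}{q/4}}\label{all}

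Vandendriessche conjectured that a KM-arc of type $t$ meets each of its $t$-secants in a flat (see \cite[Section 1.1]{dv}). This is known for elation arcs \cite{elation} and for $q\leq32$ \cite{vdd2}. We prove it for $t=q/4$, which to our knowledge is new.

We use the classical device of removing terms from a functional equation by taking differences $\partial_xf(p)=f(p+x)+f(p)$. Recall that a function $f:\F_q\cong\F_2^h\to\F_2$ has degree at most $d$ if and only if all its differences of order $d+1$ vanish. We also need the description of the minimum weight words of the second order Reed--Muller code: a function of degree at most $2$ with support of size $q/4$ is the indicator function of a flat \cite[Chapter 13, Section 4]{ms}.

\begin{theorem}\label{linear}
A KM-arc of type $q/4$ meets each of its $q/4$-secants in a flat.
\end{theorem}
\begin{proof}
In the notation of Section \ref{five}, let $f_i:\F_q\to\F_2$ be the indicator function of $S_i$, and write $S=S_0$, $f=f_0$. It suffices to prove that $\deg f\leq2$. Each $\F_q$-linear form $\varphi$ on $\F_q^2$ defines a line $x=\varphi(v)$ not through $N$, so
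\begin{equation}\label{even}
f_0(\varphi(v_0))+\dots+f_4(\varphi(v_4))=0\quad\text{for all }\varphi.
\end{equation}
For $j\neq0$, let $\psi_{j,x}$ be the form with value $0$ at $v_j$ and value $x$ at $v_0$. Taking the difference of \eqref{even} in the direction $\psi_{j,x}$ removes the term $f_j$ and replaces $f_0$ by $\partial_xf_0$. Doing this for $j=1,2,3,4$, with four arbitrary values of $x$, shows that $\deg f\leq3$. So $\partial_x\partial_y\partial_zf$ is a constant $T(x,y,z)$, and $T$ is an alternating $\F_2$-trilinear form. We must show that $T=0$.

Let $\lambda=\frac{[02][13]}{[01][23]}$; by \eqref{plucker}, $\lambda\notin\F_2$. The forms $\psi_{1,x}$ and $\psi_{2,\lambda x}$ agree at $v_3$, so the differences in these two directions together remove $f_1$, $f_2$ and $f_3$. As $\varphi(v_0)$ and $\varphi(v_4)$ vary independently, $\partial_x\partial_{\lambda x}f$ is constant. In other words, for $x\neq0$ the cosets of $W_x=\{0,x,\lambda x,(1+\lambda)x\}$ all meet $S$ with the same parity. It also follows that $T(x,\lambda x,z)=0$, and by polarisation $\lambda$ can be moved from any argument of $T$ to any other. Hence the subspaces
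\[
R_x=\{y\mid T(x,y,z)=0\text{ for all }z\}\qquad\text{and}\qquad R=\bigcap_xR_x
\]
are mapped into, and so onto, themselves by $\lambda$ and by $1+\lambda$. Each of them therefore either contains a given $W_y$ or meets it trivially.

\textbf{Claim:} if $|S\cap(S+x)|>q/16$, then $x\in R$. Indeed, since $|S|=q/4$, we have $\sum_p(-1)^{\partial_xf(p)}=4|S\cap(S+x)|>q/4$. Squaring, and using that $\partial_y\partial_xf$ is a non-constant affine function for $y\notin R_x$, we get
\[
\frac{q^2}{16}<\sum_y\sum_p(-1)^{\partial_y\partial_xf(p)}\leq q|R_x|.
\]
So the space $\F_q/R_x$, on which $T(x,\cdot,\cdot)$ is a non-degenerate alternating form, has dimension $0$ or $2$. In the latter case $y,\lambda y$ would be a basis for any $y\notin R_x$, contradicting $T(x,y,\lambda y)=0$. Hence $R_x=\F_q$, which proves the claim.

As $f$ is not constant, there is a $w\neq0$ with $\sum_{p\in S}(-1)^{\T(wp)}\neq0$. Take any $x\neq0$ with $\T(wx)=\T(w\lambda x)=0$, so that $\T(wp)$ is constant on each of the $q/4$ cosets of $W_x$. If these cosets all met $S$ in an odd number of points, each would contain exactly one, and the sum would be $\frac14\sum_{p\in\F_q}(-1)^{\T(wp)}=0$. So they all meet $S$ in an even number of points, and $S$ is covered by the three sets $S+y$, $y\in W_x\setminus\{0\}$. One of these $y$ satisfies $|S\cap(S+y)|\geq q/12$. By the claim $y\in R$, and hence $x\in R$. Thus $\F_q/R$ has dimension at most $2$, and an alternating trilinear form on such a space is zero.
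\end{proof}

Theorem \ref{linear} shows that the hypothesis of Corollary \ref{threeflats} is always satisfied.

\begin{corollary}
Every KM-arc of type $q/4$ in $\PG(2,q)$, $q=2^h\geq8$, is $\PGL$-equivalent to an arc $\A_{\alpha,\beta,a,b}$.
\end{corollary}

\end{document}
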